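# A Short Proof of the On/Off Rule for Relay Activation in a Large Decentralized Wireless Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altieri, Rey Vega, Piantanida and Galarza studied a Poisson network in which every source is helped by a decode-and-forward relay with probability $p$. They proved that, when relays are close to their sources, a closed-form bound on the outage probability is concave in $p$ and smallest at $p=1$. This paper obtains both facts from a single identity: if each relay is placed at its source, the derivative of the bound factors. The proof takes a few lines and extends the admissible normalized load from $0.38$ to $1/2$, which is best possible for concavity. The same conclusion follows for the exact outage probability, with no far-field approximation, union bound or neglected term. A second factorization gives the switching thresholds and the gain over direct transmission in the high reliability regime.

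**Index Terms.** Cooperative communication, decode-and-forward, interference, outage probability, Poisson point processes, relay activation.

## I. Introduction

A decode-and-forward (DF) relay [2] gives its destination a second copy of the message, and it gives every other receiver a new interferer. In a large network, one might therefore expect the outage probability (OP) to be smallest when some intermediate fraction $p$ of the relays is active.

Altieri, Rey Vega, Piantanida and Galarza [1] found otherwise. Their analysis concerns a closed-form bound $U(p)$ on the OP. It involves a normalized load $a$ and a length $\sigma$ that measures how far relays are from their sources. Their main result is that, for $a<0.38$ and $\sigma$ in an interval starting at zero, $U$ is concave [1, Theorem IV.1] and is minimized at $p=1$ [1, Theorem IV.2]. They also approximate the ends of these intervals in the high reliability regime [3], where $a\to0$. Here we give a shorter route to these results.

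### A. Related Work

The on/off behavior also appears in the conference paper [4], and the closest proof is the one in [1, Appendices E and F]. For concavity, that proof differentiates the full bound twice, determines the sign of an auxiliary quadratic (the origin of the constant $0.38$), estimates a rational term, and lets $\sigma\to0$. A second argument, with further exponential inequalities, shows that $p=1$ is optimal.

The same authors treated a single relay among Poisson interferers in [5]. Networks with several relays per source were studied by simulation in [6]. Related all-or-nothing results for mixtures of half-duplex and full-duplex links appear in [7], [8]. We are not aware of another proof of the theorems of [1], or of a version for the exact OP.

The model, the bound $U$, the use of continuity at $\sigma=0$, and the distance estimate in Appendix D are due to [1]. Writing a success probability as a Laplace transform of the interference goes back to [9]. The use of derivatives of that transform for gamma-distributed signals is taken from [10].

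### B. Main Contributions

The main contribution is the proof of Theorem IV.1, which contains both interval theorems of [1]. We set $\sigma=0$ *before* differentiating. The derivative then becomes a product of factors of known sign, so the auxiliary estimates and the second argument are not needed. The proof uses only the formula for $U$.

The remaining results are complements. We transfer the theorem to the exact OP. We show that the approximate thresholds of [1] are true limits, and that at small load the on/off rule for $U$ holds for every $\sigma$. We also recover the closed-form conditions of [1], one of which needs a correction for very large path loss exponents. No result of [1] is assumed.

Section II describes the network and Section III its OP. Section IV contains the main theorem and its proof. Section V gives an example and Section VI concludes. Proofs of the supporting statements are in the appendices.

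### Notation

The Euclidean norm is $\|\cdot\|$, and integrals in $x$ are over $\mathbb R^2$. Primes on functions denote derivatives in $p\in[0,1]$. Our $p$ and $\sigma$ are the $p_r$ and $\sigma_{in}$ of [1].

## II. General Considerations and Network Model

### A. The Model

Sources form a homogeneous Poisson process $\{x_i\}$ of intensity $\lambda_s>0$. A typical source is added at the origin, with destination $d=(D,0)$. The other ingredients are as follows.

- The typical relay is at $r$. It is distributed as the nearest point of a Poisson process of intensity $1/(2\pi\sigma^2)$ in a cone of aperture $\phi_0\in(0,2\pi]$ around $d$. Thus its angle $\theta$ is uniform on $(-\phi_0/2,\phi_0/2)$ and independent of $\rho=\|r\|/D$, and
$$\mathbb P(\rho>v)=e^{-v^2/(2s^2)},\qquad s=\frac{\sigma}{D}\sqrt{\frac{2\pi}{\phi_0}}.$$
- The relay of $x_i$ is at $x_i+k_i$, where the $k_i$ are independent, uniformly rotated copies of $r$. We realize $r$ and the $k_i$ as $\sigma$ times random vectors that do not depend on $\sigma$. This also defines the model at $\sigma=0$.
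- Each relay is active with probability $p$, independently of everything else. The activity indicators are $\varepsilon_i$.
- Transmit powers are one and the path loss exponent is $\alpha>2$. All fading power gains, denoted by $h$ or $\tilde h$, are independent unit-mean exponentials.

As in [1], source and relay use uncorrelated codebooks. The interference at $z\in\{r,d\}$ is then

$$I_z=\sum_i\left(h_{i,z}\|x_i-z\|^{-\alpha}+\varepsilon_i\tilde h_{i,z}\|x_i+k_i-z\|^{-\alpha}\right).$$

By stationarity, the law of $I_r$ given $r$ equals the law of $I_d$.

### B. Outage Events

Let $R>0$ be the attempted rate and $T=2^R-1$. If its relay is off, the typical source uses direct transmission (DT), which fails when $h_{sd}D^{-\alpha}<TI_d$. If the relay is on, the transmission fails on $\mathcal A\cup\mathcal B$, where

$$\mathcal A=\{h_{sr}<T\|r\|^\alpha I_r\},\qquad \mathcal B=\{h_{sd}D^{-\alpha}+h_{rd}\|r-d\|^{-\alpha}<TI_d\}.$$

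The exact OP is

$$P(p)=(1-p)\,\mathbb P(h_{sd}D^{-\alpha}<TI_d)+p\,\mathbb P(\mathcal A\cup\mathcal B).$$

## III. The Outage Probability of the Network

Put $\beta=2/\alpha\in(0,1)$ and $C=\pi\beta\,\Gamma(\beta)\Gamma(1-\beta)$. Define

$$a=\lambda_sCT^\beta D^2,\qquad \nu=a(1+\beta p),$$

$$q=\mathbb E\rho^2=2s^2,\qquad m=\frac{\mathbb E\|r-d\|}{D},\qquad c=1-(1-\beta)m.$$

In the notation of [1], $a=\lambda_s\delta D^2$ and $\nu=\lambda_s\Delta(p_r)D^2$. The numbers $q$, $m$ and $c$ are continuous in $\sigma\ge0$ and do not depend on $p$.

The function optimized in [1] is the bound of [1, Theorem III.2] without its $O(\nu^2)$ term. After collecting terms, it reads

$$U(p)=1-(1+cp\nu)e^{-\nu}+\frac{pq\nu}{1+q\nu}.\tag{1}$$

At $\sigma=0$ we have $q=0$, $m=1$ and $c=\beta$, so $U$ reduces to

$$F(p)=1-(1+\beta p\nu)e^{-\nu}.\tag{2}$$

The next two theorems relate $U$ and $F$ to the network. Neither is used in the proof of Theorem IV.1. The first is the bound of [1], included for completeness. It concerns the *far-field model*, in which both transmitters of each interfering cluster are moved to $x_i+\tau k_i$, for a fixed $\tau\in[0,1]$.

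**Theorem III.1 (Far-field bound [1]).** *The OP of the far-field model is at most $U(p)+\nu^2\,\mathbb E|1-u^2|$, where $u=\|r-d\|/D$.*

*Proof:* See Appendix B. ∎

**Theorem III.2 (Exact OP for nearby relays).** *At $\sigma=0$ we have $P=F$. As $\sigma\to0$, the functions $P,P',P''$ converge uniformly on $[0,1]$ to $F,F',F''$.*

*Proof:* See Appendix C. ∎

## IV. Optimal Relay Activation Probability

We can now state and prove the main theorem.

**Theorem IV.1 (Concavity and optimality of $p=1$).** *For every set-up $(\alpha,D,\phi_0,\lambda_s,R)$ with $a\le1/2$ there is $\sigma_0>0$ such that, for $0\le\sigma\le\sigma_0$, the bound $U$ is strictly concave on $[0,1]$ and has its unique minimum at $p=1$.*

*Proof:* Let $y=a\beta p$, so that $\nu=a+y$. Differentiating (2) gives

$$F'=-\beta\,y\,(2-\nu)\,e^{-\nu},\tag{3}$$

and hence

$$F''=-a\beta^2\left[(1-y)(2-\nu)-y\right]e^{-\nu}.\tag{4}$$

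Since $y<1/2$ and $\nu<1$, we have $F'<0$ on $(0,1]$, and the bracket in (4) exceeds $1-2y>0$. Therefore

$$F(1)<F(0),\qquad \max_{[0,1]}F''<0.\tag{5}$$

By (1), $U$ and $U''$ are jointly continuous in $(p,\sigma)$, and $U=F$ at $\sigma=0$. So the strict inequalities (5) also hold for $U$ when $\sigma$ is small. Then $U$ is strictly concave. It lies above its chord, which is strictly decreasing, so its only minimizer is $p=1$. ∎

**Remark IV.1.** The constant $1/2$ cannot be increased. At $p=1$, the bracket in (4) tends to $(1-2a)(2-a)$ as $\alpha\downarrow2$ with $a$ fixed. Hence, for $1/2<a<2$ and $\alpha$ close to $2$, the bound is not concave for any sufficiently small $\sigma$.

The same inequalities settle the question for the network itself.

**Corollary IV.1 (Exact OP).** *Theorem IV.1 remains true with $P$ in place of $U$.*

*Proof:* By Theorem III.2, the inequalities (5) hold for $P$ when $\sigma$ is small. ∎

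We next locate the ends of the two intervals in the high reliability regime. Fix $\alpha$, $D$ and $\phi_0$, and put

$$\kappa=q+(1-\beta)m=\frac{4\pi\sigma^2}{\phi_0D^2}+\left(1-\frac2\alpha\right)\frac{\mathbb E\|r-d\|}{D}.$$

Because $r$ is linear in $\sigma$, the function $\kappa$ is convex in $\sigma$. It starts at $1-\beta<1/(1+\beta)$ and tends to infinity. It therefore crosses each of the levels $1/(1+\beta)$ and $1$ exactly once, at points $\sigma_t^*<\sigma_c^*$:

$$(1+\beta)\,\kappa(\sigma_t^*)=1,\qquad \kappa(\sigma_c^*)=1.$$

These are the threshold equations of [1, Theorem IV.2 and Corollary IV.1].

Let $\sigma_c(a)$ be the supremum of the $\bar\sigma$ such that $U$ is concave for all $\sigma\le\bar\sigma$. Define $\sigma_t(a)$ in the same way for the property that $p=1$ minimizes $U$.

**Theorem IV.2 (High reliability regime).** *There is $a_0>0$ such that, for $a\le a_0$ and every $\sigma\ge0$, all minimizers of $U$ lie in $\{0,1\}$. As $a\to0$, we have $\sigma_c(a)\to\sigma_c^*$, $\sigma_t(a)\to\sigma_t^*$, and, for each $\sigma$,*

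$$\frac{\min_pU(p)}{U(0)}\longrightarrow\min\{1,(1+\beta)\kappa\}.\tag{6}$$

Since $U(0)=1-e^{-a}$ is the OP of a network using only DT, (6) is the gain formula of [1, Theorem IV.3].

*Proof:* Expression (1) is smooth in $(a,p,q,m)$ and vanishes at $a=0$. Hence, as $a\to0$,

$$U(p)/a\longrightarrow Q(p)=(1+\beta p)(1-p+\kappa p),$$

together with two derivatives in $p$, uniformly for $p\in[0,1]$ and bounded $\sigma$. Both factors of $Q$ are positive and affine in $p$, so

$$(\log Q)''\le-\frac{\beta^2}{(1+\beta)^2},\qquad Q''=2\beta(\kappa-1),\qquad \frac{Q(1)}{Q(0)}=(1+\beta)\kappa.$$

Choose $\sigma_1$ such that $c\le0$ for $\sigma\ge\sigma_1$. For these $\sigma$, (1) gives $U(p)\ge1-e^{-\nu}>U(0)$ whenever $p>0$. For $\sigma\le\sigma_1$ and small $a$, the first relation makes $\log U$ strictly concave. In both cases there is no interior minimizer.

By the second relation, $Q''$ is negative for $\sigma<\sigma_c^*$ and positive for $\sigma>\sigma_c^*$. Uniform convergence then gives $\sigma_c(a)\to\sigma_c^*$. Since only the endpoints can be minimizers, the third relation gives $\sigma_t(a)\to\sigma_t^*$ in the same way, and it also gives (6). ∎

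For closed-form conditions, define as in [1]

$$\gamma(s)=\sqrt{\frac\pi2}\left\{1+\left[\frac{8(1-\cos(\phi_0/4))}{\phi_0}-2\right]\operatorname{erf}\frac1{\sqrt2\,s}\right\}.$$

Put $\varphi_c=\frac{1-\beta}{4}\gamma(1/\sqrt2)$, $\varphi_t=\frac{1-\beta}{4}\gamma(1/2)$, and

$$s_c=\sqrt{\frac1\alpha+\varphi_c^2}-\varphi_c,\qquad s_t=\sqrt{\frac2{\alpha(\alpha+2)}+\varphi_t^2}-\varphi_t.$$

**Corollary IV.2 (Closed-form conditions).** *If $s\le s_c$, then $\sigma\le\sigma_c^*$. If $s\le\min\{s_t,1/2\}$, then $\sigma\le\sigma_t^*$. For $\alpha\le12$, this minimum equals $s_t$.*

*Proof:* See Appendix D. ∎

**Remark IV.2.** In [1] the second condition is stated as $s\le s_t$. Appendix D shows that the additional restriction $s\le1/2$ cannot simply be omitted when $\alpha$ is very large and the cone is narrow.

## V. Numerical Results

As an illustration, take the set-up $\alpha=4$, $D=10$, $\lambda_s=10^{-4}$, $R=0.5$, $\phi_0=2\pi$ used in [1]. Here $a\approx0.032$. For relays placed at their sources, (2) shows that turning them all on lowers the exact OP from about $0.0313$ to about $0.0238$. The ratio is close to the limit $1-\beta^2=3/4$ given by (6).

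The limiting thresholds are $\sigma_t^*\approx0.27D$ and $\sigma_c^*\approx0.47D$. Corollary IV.2 bounds them from below by about $0.24D$ and $0.44D$. These values come from evaluating the formulas above and play no part in the proofs.

## VI. Summary and Final Remarks

For nearby relays, concavity and the optimality of full cooperation both follow from the factorization (3). They hold for the bound of [1] and for the exact OP. At small load, the bound is a product of two affine factors to first order, one for the added interference and one for the effect of the relay on its own link. Such a product has no interior minimum, which explains the on/off rule.

For the exact OP we have proved the rule only for small $\sigma$. Whether it holds for all $\sigma$ at small load is not settled here.

## Appendix

### A. The Laplace transform of the interference

We use the Laplace functional of an independently marked Poisson process [11]. For marks $M_i$ and a measurable $g\ge0$,

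$$\mathbb E\,e^{-\sum_i g(x_i,M_i)}=\exp\left(-\lambda_s\int\mathbb E\left[1-e^{-g(x,M)}\right]dx\right).\tag{7}$$

For $t>0$ let $f(x)=t/(t+\|x\|^\alpha)$. Polar coordinates give $\int f=Ct^\beta$. Applying $t\,\partial_t$ gives $\int f(1-f)=\beta Ct^\beta$. By (7) and a translation of $x$,

$$-\log\mathbb E\,e^{-tI_d}=\lambda_s\,\mathbb E\int f(x)\left[1+p\,(1-f(x-k))\right]dx,$$

where $k$ is a relay offset. At $\sigma=0$ the interference is therefore a variable $I$ with

$$\mathbb E\,e^{-tI}=\exp\left(-\lambda_sC(1+\beta p)\,t^\beta\right).\tag{8}$$

By dominated convergence, $I_d\to I$ in distribution as $\sigma\to0$. In the far-field model, translating $x$ by $\tau k$ in (7) shows that the interference at each receiver has exactly the law (8), as found in [1].

### B. Proof of Theorem III.1

The case $\sigma=0$ is covered by Theorem III.2, so let $\sigma>0$. By (8), DT fails with probability $1-e^{-\nu}$. Since $\rho^2$ is exponential with mean $q$,

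$$\mathbb P(\mathcal A)=1-\mathbb E\,e^{-\nu\rho^2}=\frac{q\nu}{1+q\nu}.$$

Almost surely $u\notin\{0,1\}$. Given $r$, the sum $h_{sd}+u^{-\alpha}h_{rd}$ exceeds $v$ with probability $(e^{-u^\alpha v}-u^\alpha e^{-v})/(1-u^\alpha)$. Put $b=(1-u^2)/(1-u^\alpha)\in(0,1]$. By (8) and the mean value theorem,

$$\mathbb P(\mathcal B^c\mid r)=e^{-\nu}+\frac{e^{-\nu u^2}-e^{-\nu}}{1-u^\alpha}\ge(1+b\nu)e^{-\nu}-\nu^2|1-u^2|.$$

With $z=\frac\alpha2|\log u|$, convexity of $\sinh$ on $[0,\infty)$ gives

$$1-b=u\,\frac{\sinh((1-\beta)z)}{\sinh z}\le(1-\beta)u.$$

Thus $\mathbb E\,b\ge c$, and $\mathbb P(\mathcal B)\le1-(1+c\nu)e^{-\nu}+\nu^2\,\mathbb E|1-u^2|$. The union bound on $\mathcal A\cup\mathcal B$ completes the proof. ∎

### C. Proof of Theorem III.2

Write $(h_{sd},h_{rd})=(GW,G(1-W))$. Here $W$ is uniform on $[0,1]$, and $G$ is independent of $W$ with $\mathbb P(G\ge v)=(1+v)e^{-v}$. Put

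$$t=\frac{T}{WD^{-\alpha}+(1-W)\|r-d\|^{-\alpha}},\qquad w=T\|r\|^\alpha,\qquad t_0=TD^\alpha.$$

Averaging over $G$ and $h_{sr}$ in the DF term, and over $h_{sd}$ in the DT term, gives

$$1-P(p)=(1-p)\,\mathbb E\,e^{-t_0I_d}+p\,\mathbb E\left[(1+tI_d)e^{-tI_d-wI_r}\right].\tag{9}$$

*1) Pointwise convergence.* As $\sigma\to0$, we have $t\to t_0$ and $w\to0$ almost surely, and $I_d\to I$ in distribution. Since $I_r$ has the law of $I_d$, also $wI_r\to0$ in probability. By Slutsky's theorem and (8), the two expectations in (9) tend to

$$\mathbb E\,e^{-t_0I}=e^{-\nu},\qquad \mathbb E\left[(1+t_0I)e^{-t_0I}\right]=(1+\beta\nu)e^{-\nu}.$$

The second value is obtained by applying $1-t\,\partial_t$ to (8). Hence $P\to F$ pointwise. At $\sigma=0$ the same computation gives $P=F$.

*2) Convergence of derivatives.* Condition on $r$ and $W$, and regard $t$ and $w$ as free parameters. Let $Z$ and $\tilde Z$ be the contributions to $tI_d+wI_r$ of a source at $x$ and of its relay, if active. By (7), the conditional mean of $e^{-tI_d-wI_r}$ is $e^{-\Psi}$, where $\Psi=\Psi_0+p\Psi_1$ and

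$$\Psi_0=\lambda_s\int\mathbb E\left[1-e^{-Z}\right]dx,\qquad \Psi_1=\lambda_s\int\mathbb E\left[e^{-Z}(1-e^{-\tilde Z})\right]dx.$$

We have $\Psi_0\le\lambda_sC(t^\beta+w^\beta)<\infty$. Bounding $e^{-Z}$ by one in $\Psi_1$ and translating $x$ shows that $0\le\Psi_1\le\Psi_0$.

The last expectation in (9) is the mean over $(r,W)$ of $(1+\Lambda)e^{-\Psi}$, where $\Lambda=t\,\partial_t\Psi$. Since $\Psi$ is nonnegative, nondecreasing and concave in $t$, we have $0\le\Lambda\le\Psi$. Thus $\Psi$ and $\Lambda$ are affine in $p$ with values in $[0,2\Psi_0]$, and their slopes are at most $2\Psi_0$ in absolute value.

Because $\Psi\ge\Psi_0$, each derivative in $p$ of $(1+\Lambda)e^{-\Psi}$ is bounded by a fixed polynomial in $\Psi_0$ times $e^{-\Psi_0}$, hence by an absolute constant. The same holds for the DT term, which is $e^{-\Psi}$ at $(t,w)=(t_0,0)$.

We may therefore differentiate (9) under the expectation, and $P,P',P'',P'''$ are bounded uniformly in $p$ and $\sigma$. By the Arzelà–Ascoli theorem, the functions $P$ form a relatively compact subset of $C^2[0,1]$. By step 1, their only limit point as $\sigma\to0$ is $F$. ∎

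### D. Proofs regarding the closed-form conditions

*1) Proof of Corollary IV.2.* Join $r$ and $d$ by a radial segment and a chord of the circle of radius $\min\{\|r\|,D\}$ about the origin. The triangle inequality gives

$$\frac{\|r-d\|}{D}\le1+\rho+\left(2|\sin(\theta/2)|-2\right)\min\{1,\rho\}.$$

The relevant means are

$$\mathbb E\rho=s\sqrt{\frac\pi2},\qquad \mathbb E\min\{1,\rho\}=s\sqrt{\frac\pi2}\operatorname{erf}\frac1{\sqrt2\,s},\qquad \mathbb E\,2\left|\sin\frac\theta2\right|=\frac{8(1-\cos(\phi_0/4))}{\phi_0}.$$

Hence $m\le1+s\gamma(s)$. The last mean lies in $(0,2)$, so $\gamma$ is increasing and $\gamma>-\sqrt{\pi/2}$. For $s\le\bar s$ it follows that

$$\kappa\le1-\beta+2s^2+(1-\beta)\gamma(\bar s)\,s.\tag{10}$$

For $\bar s=1/\sqrt2$, the right side of (10) is at most $1$ exactly when $s\le s_c$. Evaluating it at $s=\bar s$ shows that $s_c\le1/\sqrt2$ is equivalent to $\gamma(1/\sqrt2)\ge-\sqrt2$, which always holds. This proves the first claim.

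For $\bar s=1/2$, the right side is at most $1/(1+\beta)$ exactly when $s\le s_t$. This proves the second claim. Evaluating it at $s=\bar s$ shows that $s_t\le1/2$ is equivalent to $\gamma(1/2)\ge-(\alpha+4)/(\alpha+2)$. This holds for $\alpha\le12$, because

$$\gamma(1/2)>\sqrt{\pi/2}\,\left(1-2\operatorname{erf}\sqrt2\right)=-1.139\ldots>-8/7.\qquad∎$$

*2) Proof of Remark IV.2.* Let $\alpha\to\infty$ and $\phi_0\to0$, and take $s=s_t$. Then $\gamma$ tends to the strictly increasing function

$$\gamma_0(s)=\sqrt{\frac\pi2}\left(1-2\operatorname{erf}\frac1{\sqrt2\,s}\right),$$

and $s_t\to\hat s=-\gamma_0(1/2)/2=0.569\ldots>1/2$. Since $\theta\to0$, the mean $m$ tends to $\mathbb E|1-\rho|=1+\hat s\gamma_0(\hat s)$. Therefore

$$(1+\beta)\kappa\longrightarrow1+\hat s\left[\gamma_0(\hat s)-\gamma_0(1/2)\right]>1.$$

So for large $\alpha$ and small $\phi_0$, the value $s=s_t$ corresponds to some $\sigma>\sigma_t^*$. ∎
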